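\documentclass[12pt,letterpaper,leqno]{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}

\begin{document}

\title[A short proof of the Klainerman-Machedon bound]{A short proof of the
Klainerman-Machedon space-time bound for the quantum BBGKY hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the 3D quantum BBGKY hierarchy with pair interaction
$N^{3\beta-1}V(N^{\beta}\,\cdot\,)$. X.~Chen and Holmer proved that, for
$\beta\in(0,\frac23)$ and under an energy condition, its $N\to\infty$ limit
points obey the Klainerman-Machedon space-time bound. We give a short proof,
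valid for every $\beta>0$ and every $V\in L^{1}$. By the quantum de Finetti
theorem, the bounds for all marginals follow from a bound on one quantity, which
depends linearly on the third marginal. A single application of Duhamel's formula
estimates a truncation of this quantity in terms of its own square root. The
proof uses no iterated expansion, no board game, and no existence or uniqueness
theorem for the limiting equations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:intro}

Let $\psi_N(t)$ be a normalized symmetric wave function of $N$ particles in
$\R^3$, evolving by $i\partial_t\psi_N=H_N\psi_N$ with
\[
H_N=-\triangle_{\mathbf x_N}+\frac1N\sum_{1\le i<j\le N}V_N(x_i-x_j),
\qquad V_N(x)=N^{3\beta}V(N^{\beta}x).
\]
Here $V$ is real and $\mathbf x_k=(x_1,\dots,x_k)$. The marginal densities
$\gamma_N^{(k)}=\Tr_{k+1,\dots,N}\kb{\psi_N}{\psi_N}$, which we identify with
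their kernels, solve the BBGKY hierarchy
\begin{equation}\label{E:BBGKY}
\begin{aligned}
i\partial_t\gamma_N^{(k)}+\big[\triangle_{\mathbf x_k},\gamma_N^{(k)}\big]
={}&\frac1N\sum_{1\le i<j\le k}\big[V_N(x_i-x_j),\gamma_N^{(k)}\big]\\
&+\frac{N-k}{N}\sum_{j=1}^k\Tr_{k+1}\big[V_N(x_j-x_{k+1}),\gamma_N^{(k+1)}\big].
\end{aligned}
\end{equation}
By a solution of \eqref{E:BBGKY} we mean the marginals of a time-dependent bosonic
state, pure or mixed, which satisfy these equations in Duhamel form when tested
against Schwartz functions. The formal limit of \eqref{E:BBGKY} is the
Gross-Pitaevskii hierarchy
\begin{equation}\label{E:GP}
i\partial_t\gamma^{(k)}+\big[\triangle_{\mathbf x_k},\gamma^{(k)}\big]
=b\sum_{j=1}^kB_{j,k+1}\gamma^{(k+1)},
\end{equation}
where $b=\int V$ and
$B_{j,k+1}\gamma^{(k+1)}=\Tr_{k+1}[\delta(x_j-x_{k+1}),\gamma^{(k+1)}]$.

Klainerman and Machedon \cite{KM} proved uniqueness for \eqref{E:GP} among
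solutions which obey a certain space-time bound. To apply their theorem to the
$N$-body problem, one has to verify that bound for the limits of \eqref{E:BBGKY}.
The question was given the following form in \cite{CH1}. Put
$R^{(k)}=\prod_{j=1}^k|\nabla_{x_j}||\nabla_{x_j'}|$.

\begin{conjecture}[Klainerman-Machedon]\label{C:KM}
Let $\beta\in(0,1]$, and let $\Gamma_N=\{\gamma_N^{(k)}\}_{k=1}^N$ be solutions
of \eqref{E:BBGKY}. Suppose that there are numbers $C_0$ and $N_0(k)$ for which
\begin{equation}\label{E:energy}
\sup_t\,\Tr\Big(\prod_{j=1}^k(1-\triangle_{x_j})\Big)\gamma_N^{(k)}(t)\le C_0^k
\qquad\text{for all }k\ge1,\ N\ge N_0(k).
\end{equation}
Let $T<\infty$, and let $\{\gamma^{(k)}\}_{k\ge1}$ be a limit point of
$\{\Gamma_N\}$ on $[0,T]$ in the topology $\tau_{prod}$ (see Appendix
\ref{A:limit}). Then, for some $C$ and all $1\le j\le k$,
\begin{equation}\label{E:KM}
\int_0^T\big\|R^{(k)}B_{j,k+1}\gamma^{(k+1)}(t)\big\|_{L^2_{\mathbf x,\mathbf x'}}\,dt
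\le C^k.
\end{equation}
\end{conjecture}

Kirkpatrick, Schlein, and Staffilani \cite{KSS} settled the two-dimensional
problem. In three dimensions, \eqref{E:KM} was obtained by T.~Chen and Pavlovi\'c
\cite{CP} for $\beta<1/4$, by X.~Chen \cite{XC} for $\beta\le2/7$, and by X.~Chen
and Holmer \cite[Theorem 1.1]{CH1} for $\beta<2/3$ and
$V\in L^1\cap W^{2,\frac65+}$. The last two authors later reached $\beta<1$ under
an energy condition adapted to the correlations between particles \cite{CH2}. Our
purpose is to give a short proof of the following statement, which contains the
main theorem of \cite{CH1}.\footnote{The statement of \cite[Theorem 1.1]{CH1}
points to a Hilbert-Schmidt bound, which is introduced there as a working form of
\eqref{E:energy}. Its proof, in \cite[\S2]{CH1}, invokes \eqref{E:energy} itself
to pass to the limit in the collision term, so we take \eqref{E:energy} as the
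hypothesis. We too need the trace bound only for passing to the limit; elsewhere
the Hilbert-Schmidt bound is enough.}

\begin{theorem}[Main theorem]\label{T:main}
Let $\beta>0$, $V\in L^1(\R^3)$, and $b=\int V$. Assume \eqref{E:energy}. Then
for every $T<\infty$, every limit point of $\{\Gamma_N\}$ satisfies
\begin{equation}\label{E:main}
\int_0^T\big\|R^{(k)}B_{j,k+1}\gamma^{(k+1)}(t)\big\|_{L^2_{\mathbf x,\mathbf x'}}\,dt
\le C\,C_0^{k+1}\,T^{\frac12}\big(1+|b|C_0T^{\frac12}\big)
\end{equation}
for all $1\le j\le k$, with an absolute constant $C$. In particular, \eqref{E:KM}
holds.
\end{theorem}

As in \cite{CH1}, the energy condition is an assumption. It should not be expected
for repulsive interactions at $\beta=1$, where the correct coupling constant is
not $\int V$; see \cite[\S1]{CH2}. Our main estimate, Theorem \ref{T:cubic},
concerns only the limiting hierarchy and allows any coupling constant.

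Two routes to \eqref{E:KM} are known. The one taken in \cite{CP,XC,CH1,CH2} works
at finite $N$. It iterates the hierarchy, groups the resulting terms by the board
game of \cite{KM}, and estimates the terms containing $V_N/N$, which restrict
$\beta$. It also yields space-time estimates at finite $N$, which our argument
does not.

The other route proves unconditional uniqueness for \eqref{E:GP} first. The limit
is then an average of solutions of the cubic nonlinear Schr\"odinger equation
(NLS), and \eqref{E:KM} follows from Strichartz estimates for those solutions.
This route also has no restriction on $\beta$, but its difficulty lies in the
uniqueness theorem. Erd\H{o}s, Schlein, and Yau \cite{ESY} proved that theorem
with Feynman graphs. T.~Chen, Hainzl, Pavlovi\'c, and Seiringer \cite{CHPS}
combined the quantum de Finetti theorem with the board game and a tree expansion.
Ammari, Liard, and Rouffort \cite{ALR} reduced it to uniqueness for NLS by a
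method of characteristics for Liouville equations in infinite dimensions; see
\cite{CHS} for a recent application of their principle.

We use neither iteration nor uniqueness. The de Finetti theorem represents the
limit by probability measures $\mu_t$ on a ball of $H^1(\R^3)$, and the left side
of \eqref{E:KM} is then controlled, for all $k$ at once, by
\[
Y=\int_0^T\!\!\int\big\||\phi|^2\phi\big\|_{H^1}^2\,d\mu_t(\phi)\,dt .
\]
The integrand has degree three in $\phi$ and degree three in $\bar\phi$, so $Y$ is
a linear functional of $\gamma^{(3)}$. We insert the Duhamel formula for
$\gamma^{(3)}$. Its source term involves $\gamma^{(4)}$, but the only rough factor
in it is $|\phi|^2\phi$ again. The Cauchy-Schwarz inequality therefore closes the
estimate in the form $Y\le C+CY^{1/2}$. This says nothing if $Y=\infty$, which is
precisely what must be excluded. We truncate the derivative in $Y$ in a way that
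makes $Y$ finite and preserves the inequality.

The closest earlier work is \cite{CHPS}. From it we take the use of de Finetti
measures with bounded support in $H^1$, and the treatment of cubic terms by the
Strichartz and Sobolev inequalities. The reading of the hierarchy as an evolution
equation for $\mu_t$ is that of \cite{ALR}. Proving a frequency-truncated bound
first is an idea of \cite{CH1}, and the passage to the limit is the standard one
of \cite{ESY,KSS}. The new step is the closed inequality for the truncated $Y$.

\subsection{Organization of the paper}
In \S\ref{S:main} we reduce Theorem \ref{T:main} to a bound on $Y$. We prove that
bound in \S\ref{S:cubic}, using a trilinear estimate for free waves established in
\S\ref{S:tri}. Appendix \ref{A:limit} proves the standard facts about limit points
that we need. Apart from textbook material, we quote only the weak quantum de
Finetti theorem and the Strichartz estimate \eqref{E:Str}.

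\section{Proof of the main theorem}\label{S:main}

We write $A\lesssim B$ if $A\le CB$ with an absolute constant $C$. Inner products
are linear in the second entry, and
$\|f\|_{H^1}=\|\langle\nabla\rangle f\|_{L^2}$. Let
$U^{(k)}(t)\gamma=e^{it\triangle_{\mathbf x_k}}\gamma\,e^{-it\triangle_{\mathbf x_k}}$
and
\[
F(\phi)=|\phi|^2\phi,\qquad \cB=\{\phi\in H^1(\R^3):\|\phi\|_{H^1}^2\le C_0\}.
\]
Since $H^1\subset L^6$, the map $F:H^1\to L^2$ is continuous, and
$\|F(\phi)\|_{L^2}\lesssim C_0^{3/2}$ on $\cB$. The following description of the
limit points is proved in Appendix \ref{A:limit}.

\begin{lemma}\label{L:limit}
For every limit point in Theorem \ref{T:main}, there is a measurable family
$\{\mu_t\}_{0\le t\le T}$ of Borel probability measures on $\cB$ such that, with
$\pi_\phi=\kb{\phi}{\phi}$,
\begin{align}
\gamma^{(k)}(t)&=\int\pi_\phi^{\otimes k}\,d\mu_t(\phi),\label{E:dF}\\
B_{j,k+1}\gamma^{(k+1)}(t)&=\int\pi_\phi^{\otimes(j-1)}\otimes
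\big(\kb{F(\phi)}{\phi}-\kb{\phi}{F(\phi)}\big)\otimes
\pi_\phi^{\otimes(k-j)}\,d\mu_t(\phi),\label{E:B}\\
\gamma^{(k)}(t)&=U^{(k)}(t)\gamma^{(k)}(0)
-ib\sum_{j=1}^k\int_0^tU^{(k)}(t-s)B_{j,k+1}\gamma^{(k+1)}(s)\,ds.\label{E:Duh}
\end{align}
All the integrals converge in trace norm.
\end{lemma}

The lemma provides $F(\phi)$ only in $L^2$. The gain of one derivative is the
content of the next theorem.

\begin{theorem}\label{T:cubic}
Let $b\in\R$, and let $\{\mu_t\}_{0\le t\le T}$ be a measurable family of Borel
probability measures on $\cB$. If the operators given by \eqref{E:dF} and
\eqref{E:B} satisfy \eqref{E:Duh} for $k=3$, then
\begin{equation}\label{E:cubic}
\int_0^T\!\!\int\|F(\phi)\|_{H^1}^2\,d\mu_t(\phi)\,dt\lesssim C_0^3+b^2C_0^5T.
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{T:main}, assuming Theorem \ref{T:cubic}]
The kernel of the integrand in \eqref{E:B} is a difference of two tensor products
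of $2k$ functions. Up to complex conjugation, one factor of each product is
$F(\phi)$ and the others are $\phi$. By Minkowski's inequality,
\[
\big\|R^{(k)}B_{j,k+1}\gamma^{(k+1)}(t)\big\|_{L^2_{\mathbf x,\mathbf x'}}
\le2C_0^{k-\frac12}\int\|F(\phi)\|_{H^1}\,d\mu_t(\phi).
\]
Integrate over $[0,T]$, and apply Cauchy-Schwarz and \eqref{E:cubic}. This gives
\eqref{E:main}.
\end{proof}

\section{Estimate of the cubic term}\label{S:cubic}

This section proves Theorem \ref{T:cubic}. For $M\ge1$, let $D_M$ be the Fourier
multiplier with symbol $\min(\langle\xi\rangle,M)$, and set
\[
Y_M=\int_0^T\!\!\int\|D_MF(\phi)\|_{L^2}^2\,d\mu_t(\phi)\,dt .
\]
Then $Y_M\lesssim M^2C_0^3T<\infty$. We will bound $Y_M$ independently of $M$.

\subsection*{Step I. Duhamel's formula for the cubic term}
Let $P$ be the orthogonal projection of $L^2(\R^3)$ onto the frequencies
$|\xi|\le L$. Its only role is to allow pointwise evaluation:
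$(P\phi)(x)=\langle p_x,\phi\rangle$ for some $p_x\in L^2$. For a trace class
operator $\gamma$ on $L^2(\R^9)$, define
\[
K[\gamma](x,y)=\big\langle p_x\otimes p_x\otimes p_y,\
\gamma\,(p_y\otimes p_y\otimes p_x)\big\rangle .
\]
For fixed $x,y$ this is a bounded linear functional of $\gamma$. If $\phi\in L^2$
and $u=P\phi$, then
\begin{equation}\label{E:K}
K\big[\pi_\phi^{\otimes3}\big](x,y)=u(x)^2u(y)\,\overline{u(y)^2u(x)}
=F(u)(x)\,\overline{F(u)(y)}.
\end{equation}

We apply $K$ to \eqref{E:Duh} with $k=3$. To compute the last term, put
$\phi_\varepsilon=\phi-i\varepsilon bF(\phi)$ for real $\varepsilon$. By
\eqref{E:B} and the product rule,
\[
-ib\sum_{j=1}^3B_{j,4}\gamma^{(4)}(s)
=\int\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}
\pi_{\phi_\varepsilon}^{\otimes3}\,d\mu_s(\phi).
\]
Moreover $Pe^{i\tau\triangle}\phi_\varepsilon=u_\phi(\tau)+\varepsilon w_\phi(\tau)$,
where
\[
u_\phi(\tau)=e^{i\tau\triangle}P\phi,\qquad
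w_\phi(\tau)=-ib\,e^{i\tau\triangle}PF(\phi)
\]
are free waves. Write
\[
G_\phi=\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}F(u_\phi+\varepsilon w_\phi)
=2|u_\phi|^2w_\phi+u_\phi^2\,\overline{w_\phi}.
\]
Then \eqref{E:K} and its derivative in $\varepsilon$ give the following identity
between kernels, at every point $(x,y)$:
\begin{multline*}
\int\kb{F(P\phi)}{F(P\phi)}\,d\mu_t
=\int\kb{F(u_\phi(t))}{F(u_\phi(t))}\,d\mu_0\\
+\int_0^t\!\!\int\Big(\kb{G_\phi}{F(u_\phi)}+\kb{F(u_\phi)}{G_\phi}\Big)(t-s)
\,d\mu_s\,ds .
\end{multline*}
For fixed $L$, the functions $u_\phi(\tau)$ and $w_\phi(\tau)$ are bounded in
$L^2\cap L^\infty$, uniformly in $\phi\in\cB$ and $\tau$. Hence these integrals
converge in trace norm, and the identity holds between trace class operators on
$L^2(\R^3)$. Taking the trace against the bounded operator $D_M^2$, we obtain
\begin{multline}\label{E:identity}
\int\|D_MF(P\phi)\|_{L^2}^2\,d\mu_t=\int\|D_MF(u_\phi(t))\|_{L^2}^2\,d\mu_0\\
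+2\operatorname{Re}\int_0^t\!\!\int
\big\langle D_MF(u_\phi(t-s)),D_MG_\phi(t-s)\big\rangle\,d\mu_s\,ds .
\end{multline}

\subsection*{Step II. Integration in time}
The function $F(u_\phi)$ and both terms of $G_\phi$ are products of three free
waves or their conjugates. We apply Lemma \ref{L:tri} below, taking $w_\phi$ as
the first factor in the case of $G_\phi$. For $\phi\in\cB$, it gives
\[
\|D_MF(u_\phi)\|_{L^2_{\tau,x}}\lesssim C_0^{3/2},\qquad
\|D_MG_\phi\|_{L^2_{\tau,x}}\lesssim|b|\,C_0\,\|D_MF(\phi)\|_{L^2},
\]
uniformly in $L$ and $M$. Now integrate \eqref{E:identity} over $t\in[0,T]$. On
the right side, carry out the $t$ integral first, using Cauchy-Schwarz in
$\tau=t-s$ for the last term. The result is
\begin{equation}\label{E:integrated}
\int_0^T\!\!\int\|D_MF(P\phi)\|_{L^2}^2\,d\mu_t\,dt
\lesssim C_0^3+|b|\,C_0^{5/2}\int_0^T\!\!\int\|D_MF(\phi)\|_{L^2}\,d\mu_s\,ds .
\end{equation}

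\subsection*{Step III. Closing the estimate}
As $L\to\infty$ we have $P\phi\to\phi$ in $H^1$, and so
$D_MF(P\phi)\to D_MF(\phi)$ in $L^2$. Apply Fatou's lemma on the left of
\eqref{E:integrated} and Cauchy-Schwarz on the right:
\[
Y_M\lesssim C_0^3+|b|\,C_0^{5/2}\,T^{1/2}\,Y_M^{1/2}.
\]
Since $Y_M$ is finite, it follows that $Y_M\lesssim C_0^3+b^2C_0^5T$. Letting
$M\to\infty$, we obtain \eqref{E:cubic} by monotone convergence. \qed

\section{A trilinear estimate}\label{S:tri}

We use the endpoint Strichartz estimate of Keel and Tao \cite{KT},
\begin{equation}\label{E:Str}
\|e^{it\triangle}f\|_{L^2_t(\R;L^6_x(\R^3))}\lesssim\|f\|_{L^2(\R^3)}.
\end{equation}
The $H^1$ estimate \eqref{E:tri1} below is the counterpart, for products, of the
collapsing estimate of \cite{KM}. What matters in \S\ref{S:cubic} is that the same
truncated derivative may be placed on both sides.

\begin{lemma}\label{L:tri}
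For $j=1,2,3$, let $u_j$ be either $e^{it\triangle}f_j$ or its complex conjugate.
Then, uniformly in $M\ge1$,
\[
\|D_M(u_1u_2u_3)\|_{L^2_{t,x}}\lesssim
\|D_Mf_1\|_{L^2}\|f_2\|_{H^1}\|f_3\|_{H^1}.
\]
\end{lemma}

\begin{proof}
By H\"older's inequality, \eqref{E:Str}, and $H^1\subset L^6$,
\begin{equation}\label{E:tri0}
\|u_1u_2u_3\|_{L^2_{t,x}}
\le\|u_1\|_{L^2_tL^6_x}\|u_2\|_{L^\infty_tL^6_x}\|u_3\|_{L^\infty_tL^6_x}
\lesssim\|f_1\|_{L^2}\|f_2\|_{H^1}\|f_3\|_{H^1}.
\end{equation}
Apply \eqref{E:tri0} also to each term of $\nabla(u_1u_2u_3)$, with the
differentiated factor in the first position. We get
\begin{equation}\label{E:tri1}
\|u_1u_2u_3\|_{L^2_tH^1_x}\lesssim\|f_1\|_{H^1}\|f_2\|_{H^1}\|f_3\|_{H^1}.
\end{equation}
Split $f_1=g+h$, with $\hat g$ supported in $\langle\xi\rangle\le M$ and $\hat h$
in $\langle\xi\rangle>M$. For the contribution of $g$, use
$\|D_Mv\|_{L^2}\le\|v\|_{H^1}$ and \eqref{E:tri1}. For that of $h$, use
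$\|D_Mv\|_{L^2}\le M\|v\|_{L^2}$ and \eqref{E:tri0}. The lemma follows, because
$\|g\|_{H^1}^2+M^2\|h\|_{L^2}^2=\|D_Mf_1\|_{L^2}^2$.
\end{proof}

\appendix

\section{The limit points: proof of Lemma \ref{L:limit}}\label{A:limit}

The topology $\tau_{prod}$ is the product over $k$ of the topologies of uniform
convergence on $[0,T]$, for a metric which induces weak* convergence on bounded
sets of trace class operators on $L^2(\R^{3k})$. We need only the following
consequence. Along a subsequence, which we fix from now on,
\[
\Tr J\gamma_N^{(k)}(t)\to\Tr J\gamma^{(k)}(t)
\]
for all $k$, all $t\in[0,T]$, and all compact $J$, and the limit is continuous in
$t$. We quote the weak quantum de Finetti theorem in the form given by Lewin, Nam,
and Rougerie; an equivalent result is due to Ammari and Nier \cite{AN}.

\begin{theorem}[{\cite[Theorem 2.2]{LNR}}]\label{T:dF}
Let $\mathfrak H$ be a separable Hilbert space. Along a sequence $N\to\infty$, let
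$\gamma_N^{(N)}$ be nonnegative operators of trace one on the symmetric tensor
powers $\mathfrak H^{\otimes_sN}$. Suppose that, for each $k$, their $k$-particle
marginals converge weak* to $\gamma^{(k)}$. Then there is a unique Borel
probability measure $\mu$ on the closed unit ball of $\mathfrak H$, invariant
under $\phi\mapsto e^{i\theta}\phi$, such that
$\gamma^{(k)}=\int(\kb{\phi}{\phi})^{\otimes k}\,d\mu(\phi)$ for all $k$.
\end{theorem}

On functions of $n$ particles, let
$\Lambda=\prod_{j=1}^n\langle\nabla_{x_j}\rangle$, and write
$\tilde\gamma=\Lambda\gamma\Lambda$. By \eqref{E:energy}, the nonnegative
operators $\tilde\gamma_N^{(k)}(t)$ have trace at most $C_0^k$ for large $N$.
Their matrix elements between Schwartz functions converge. Hence
\begin{equation}\label{E:weak}
\tilde\gamma_N^{(k)}(t)\rightharpoonup\tilde\gamma^{(k)}(t)\ \text{ weak*},
\qquad
\|\tilde\gamma^{(k)}(t)\|_{\mathrm{HS}}\le\Tr\tilde\gamma^{(k)}(t)\le C_0^k .
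\end{equation}

\subsection*{Step I. The measures}
Theorem \ref{T:dF} with $\mathfrak H=L^2(\R^3)$ gives measures $\mu_t$ satisfying
\eqref{E:dF}. With $P$ as in \S\ref{S:cubic},
\[
\iint|\langle P\phi,P\psi\rangle_{H^1}|^{2k}\,d\mu_t(\phi)\,d\mu_t(\psi)
=\big\|P^{\otimes k}\tilde\gamma^{(k)}(t)P^{\otimes k}\big\|_{\mathrm{HS}}^2
\le C_0^{2k}.
\]
Letting $k\to\infty$ shows that $|\langle P\phi,P\psi\rangle_{H^1}|\le C_0$ almost
everywhere. The left side is continuous on $L^2\times L^2$, so the bound holds for
all $\phi,\psi\in\supp\mu_t$. Taking $\psi=\phi$ and $L\to\infty$, we find
$\supp\mu_t\subset\cB$.

Next consider a finite product of functions of the forms $\langle g,\phi\rangle$
and $\langle\phi,g\rangle$, with $g\in L^2$. Its $\mu_t$-integral is continuous in
$t$: it is a matrix element of some $\gamma^{(k)}(t)$ if the two forms occur
equally often, and is zero otherwise by phase invariance. These products generate
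the Borel $\sigma$-algebra of $\cB$, which is the same for the $L^2$ and $H^1$
topologies. By the monotone class theorem, $t\mapsto\mu_t(E)$ is measurable for
every Borel set $E$.

\subsection*{Step II. The delta interaction}
Fix two particle indices $i\ne j$. For $z\in\R^3$, let $A_z\Psi$ be the
restriction of $\Lambda^{-1}\Psi$ to $x_j=x_i-z$. We claim that, as operators
between $L^2$ spaces,
\begin{equation}\label{E:restrict}
\sup_z\|A_z\|\lesssim1,\qquad\lim_{z\to0}\|A_z-A_0\|=0.
\end{equation}
The other variables play no role, so we may assume there are two particles. Up to
a constant, the Fourier transforms of $A_z\Psi$ and $(A_z-A_0)\Psi$ are
\[
\int\frac{m(\eta)\,\hat\Psi(\xi-\eta,\eta)}
{\langle\xi-\eta\rangle\langle\eta\rangle}\,d\eta,
\]
with $m=e^{-iz\cdot\eta}$ and $m=e^{-iz\cdot\eta}-1$ respectively. By
Cauchy-Schwarz, the square of the operator norm is at most a constant times
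\[
\sup_\xi\int\frac{|m(\eta)|^2\,d\eta}{\langle\xi-\eta\rangle^2\langle\eta\rangle^2}
\le\big\|\langle\eta\rangle^{-2}\big\|_{L^2}\,
\big\||m|^2\langle\eta\rangle^{-2}\big\|_{L^2}.
\]
Since $\langle\eta\rangle^{-2}\in L^2(\R^3)$, dominated convergence gives
\eqref{E:restrict}. Consequently
\begin{equation}\label{E:delta}
\Lambda^{-1}V_N(x_i-x_j)\Lambda^{-1}
=\int V(z)\,A_{z/N^\beta}^*A_{z/N^\beta}\,dz\ \longrightarrow\ b\,A_0^*A_0
\end{equation}
in operator norm, and the left side has norm $\lesssim\|V\|_{L^1}$.

The operator $A_0^*A_0$ is what is meant by
$\Lambda^{-1}\delta(x_i-x_j)\Lambda^{-1}$. Thus, for $J=\kb{f}{g}$ with
$f,g\in\mathcal S(\R^{3k})$,
\[
\Tr JB_{j,k+1}\gamma
=\Tr\big(\Lambda^{-1}[J\otimes1,\delta(x_j-x_{k+1})]\Lambda^{-1}\,\tilde\gamma\big)
\]
is a bounded linear functional of $\tilde\gamma$ in the trace class. If
$\gamma=\pi_\phi^{\otimes(k+1)}$ with $\phi\in H^1$, restriction to the diagonal
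shows that $B_{j,k+1}\gamma$ has the kernel
$(|\phi(x_j)|^2-|\phi(x_j')|^2)\,\pi_\phi^{\otimes k}(\mathbf x_k;\mathbf x_k')$.
Integration against $\mu_t$ proves \eqref{E:B}.

\subsection*{Step III. The equation}
Keep $J=\kb{f}{g}$, and put $\tilde J=\kb{\Lambda^{-1}f}{\Lambda g}$. By
\eqref{E:delta} for the pair $(j,k+1)$,
\[
\Lambda^{-1}(J\otimes1)V_N(x_j-x_{k+1})\Lambda^{-1}\ \longrightarrow\
b\,(\tilde J\otimes1)A_0^*A_0
\]
in operator norm. The limit is compact. Indeed, its adjoint factors through the
map
\[
L^2(\R^3)\ni h\longmapsto A_0(\Lambda g\otimes h)
=g(\mathbf x_k)\,(\langle\nabla\rangle^{-1}h)(x_j)\in L^2(\R^{3k}),
\]
which is compact by Rellich's theorem, since $g$ is a Schwartz function. Taking
adjoints and exchanging $f$ and $g$ handles the other half of the commutator.
Hence \eqref{E:weak} gives, for each $s$,
\[
\Tr\Big(J\,\Tr_{k+1}\big[V_N(x_j-x_{k+1}),\gamma_N^{(k+1)}(s)\big]\Big)
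\longrightarrow b\,\Tr JB_{j,k+1}\gamma^{(k+1)}(s).
\]
For large $N$, the left side is bounded by a constant times
$\|V\|_{L^1}\|\Lambda f\|_{L^2}\|\Lambda g\|_{L^2}C_0^{k+1}$. In the same way, the
first sum on the right of \eqref{E:BBGKY}, tested against $J$, is bounded by a
constant times
$k^2N^{-1}\|V\|_{L^1}\|\Lambda f\|_{L^2}\|\Lambda g\|_{L^2}C_0^k$, and so tends to
zero.

Finally, test the Duhamel form of \eqref{E:BBGKY} against $J$. The propagator
$U^{(k)}(t-s)$ replaces $f$ and $g$ by their images under
$e^{-i(t-s)\triangle_{\mathbf x_k}}$, which are Schwartz functions with the same
norms. Dominated convergence in $s$ now yields \eqref{E:Duh} tested against $J$.
Both sides of \eqref{E:Duh} are trace class by \eqref{E:dF} and \eqref{E:B}, and
$f,g$ are arbitrary, so the two sides are equal. \qed

\begin{thebibliography}{99}

\bibitem{ALR} Z. Ammari, Q. Liard, and C. Rouffort, \emph{On well-posedness and
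uniqueness for general hierarchy equations of Gross-Pitaevskii and Hartree type},
Arch. Ration. Mech. Anal. \textbf{238} (2020), 845--900.

\bibitem{AN} Z. Ammari and F. Nier, \emph{Mean field limit for bosons and infinite
dimensional phase-space analysis}, Ann. Henri Poincar\'e \textbf{9} (2008),
1503--1574.

\bibitem{CHPS} T. Chen, C. Hainzl, N. Pavlovi\'c, and R. Seiringer,
\emph{Unconditional uniqueness for the cubic Gross-Pitaevskii hierarchy via
quantum de Finetti}, Comm. Pure Appl. Math. \textbf{68} (2015), 1845--1884.

\bibitem{CP} T. Chen and N. Pavlovi\'c, \emph{Derivation of the cubic NLS and
Gross-Pitaevskii hierarchy from manybody dynamics in $d=3$ based on spacetime
norms}, Ann. Henri Poincar\'e \textbf{15} (2014), 543--588.

\bibitem{XC} X. Chen, \emph{On the rigorous derivation of the 3D cubic nonlinear
Schr\"odinger equation with a quadratic trap}, Arch. Ration. Mech. Anal.
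\textbf{210} (2013), 365--408.

\bibitem{CH1} X. Chen and J. Holmer, \emph{On the Klainerman-Machedon conjecture
for the quantum BBGKY hierarchy with self-interaction}, J. Eur. Math. Soc.
\textbf{18} (2016), 1161--1200; arXiv:1303.5385.

\bibitem{CH2} X. Chen and J. Holmer, \emph{Correlation structures, many-body
scattering processes, and the derivation of the Gross-Pitaevskii hierarchy}, Int.
Math. Res. Not. (2016), no.~10, 3051--3110.

\bibitem{CHS} X. Chen, J. Holmer, and S. Shen, \emph{Uniqueness of global weak
solutions for the defocusing energy-critical NLS}, arXiv:2611.14175.

\bibitem{ESY} L. Erd\H{o}s, B. Schlein, and H.-T. Yau, \emph{Derivation of the
cubic non-linear Schr\"odinger equation from quantum dynamics of many-body
systems}, Invent. Math. \textbf{167} (2007), 515--614.

\bibitem{KT} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J.
Math. \textbf{120} (1998), 955--980.

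\bibitem{KSS} K. Kirkpatrick, B. Schlein, and G. Staffilani, \emph{Derivation of
the two-dimensional nonlinear Schr\"odinger equation from many body quantum
dynamics}, Amer. J. Math. \textbf{133} (2011), 91--130.

\bibitem{KM} S. Klainerman and M. Machedon, \emph{On the uniqueness of solutions
to the Gross-Pitaevskii hierarchy}, Comm. Math. Phys. \textbf{279} (2008),
169--185.

\bibitem{LNR} M. Lewin, P. T. Nam, and N. Rougerie, \emph{Derivation of Hartree's
theory for generic mean-field Bose systems}, Adv. Math. \textbf{254} (2014),
570--621.

\end{thebibliography}

\end{document}
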